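\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\w}{\omega}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\leML}{\le_{\mathrm{ML}}}
\newcommand{\nleT}{\nleqslant_{\mathrm{T}}}
\newcommand{\nleML}{\nleqslant_{\mathrm{ML}}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\Halt}{\emptyset'}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\CC}{\mathcal{C}}
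\newcommand{\Supply}{\mathsf{Supply}}
\newcommand{\Collect}{\mathsf{Collect}}
\newcommand{\Split}{\mathsf{Split}}

\begin{document}

\title{Martin-L\"of reducibility is uniform and arithmetical on all sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A$ is Martin-L\"of (ML)-reducible to a set $B$ if $A$ is Turing below each ML-random sequence that is Turing above $B$. As defined, this relation is $\Pi^1_1$, and the computation of $A$ may depend on the random oracle in an arbitrary way. We prove that for all sets, ML-reducibility is witnessed by a single procedure, which is allowed to restart its output a finite expected number of times. The proof yields an effective list of Turing functionals such that $A$ is ML-reducible to $B$ if and only if one of them computes $A$ from $B\oplus\Halt$. Hence ML-reducibility is arithmetical on all of Cantor space. Greenberg, Miller, Nies and Turetsky had asked whether it is arithmetical on the $K$-trivial sets. We also show that the ML-cone below any set $B$ is generated by sets c.e.\ in $B$, and we confirm their conjecture that the strongly jump-traceable sets form a nonprincipal ML-ideal.
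\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Ku\v cera--G\'acs theorem \cite{Gacs,Kucera}, every set $B$ can be computed from a Martin-L\"of (ML) random sequence. However, a random sequence that computes $B$ may be obliged to compute more than $B$ does. ML-reducibility, introduced by Bienvenu, Greenberg, Ku\v cera, Nies and Turetsky \cite{BGKNT}, records this surplus: $A\leML B$ means that $B\leT Y$ implies $A\leT Y$ for each ML-random $Y$.

The definition quantifies over all random sequences, and provides no procedure that could be called a reduction. We show that there always is such a procedure, and that the procedures can be listed effectively. We make no assumption on the sets $A$ and $B$.

\smallskip
\noindent\emph{Earlier work on ML-reducibility.}
From now on ``random'' means ML-random. Two theorems that predate the definition can be read as ML-reductions. Stephan \cite{Stephan} proved that $\Halt\leML B$ for each PA-complete set $B$. Hirschfeldt, Nies and Stephan \cite{HNS} proved the same for each c.e.\ set $B$ that is not $K$-trivial. The solution of the covering problem \cite{BGKNT,DM} is a non-reduction: if $B$ is $K$-trivial, then $\Halt\nleML B$.

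Subsequent research concentrated on the $K$-trivial sets. They have a greatest ML-degree \cite{BGKNT} and contain a dense chain of ML-ideals \cite{GMN}. The work closest to ours is by Greenberg, Miller, Nies and Turetsky \cite{GMNT}. They showed that each $K$-trivial ML-degree contains a c.e.\ set, related these degrees to cost functions, and embedded all countable partial orders into them. Their main open question \cite[Question~1.2]{GMNT} asks whether $\leML$ is arithmetical on the $K$-trivials. They noted that even the complexity of ML-completeness was unknown, that requirement-based constructions would call for an effective list of reduction procedures, and that little was known outside the $K$-trivials.

\smallskip
\noindent\emph{Uniformity.}
Let $\seq{\Phi_e}$ list the Turing functionals, and let $\Upsilon$ be a universal one. We call $X\in 2^\w$ a \emph{program for $B$} if $\Upsilon^X=B$. Let $P_c$ be the class of $X$ such that $K(X\uhr n)\ge n-c$ for all $n$. A \emph{Solovay functional} is an oracle machine that may erase its output and restart, provided that the expected number of restarts is finite (Definition~\ref{def:Solovay}). With a random oracle it restarts only finitely often. The following is our main result.

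\begin{theorem}\label{thm:main}
The following are equivalent for sets $A$ and $B$.
\begin{enumerate}
\item $A\leML B$.
\item There is a Solovay functional $\Theta$ such that $\Theta^X=A$ for every random program $X$ for $B$.
\item For each $c$ there is $d$ such that every program $X\in P_c$ for $B$ satisfies $\Phi_i^X=A$ for some $i\le d$.
\item For each $c$ there is $d$ such that for each $k$ there is $n$ with
\[ P_c\cap\Upsilon^{-1}[B\uhr n]\ \subseteq\ \bigcup_{i\le d}\Phi_i^{-1}[A\uhr k]. \]
\end{enumerate}
\end{theorem}

If restarts are forbidden, then (2) becomes equivalent to $A\leT B$ (Proposition~\ref{prop:norestart}). So restarts account for the entire difference between the two reducibilities. The usual reductions obtained from cost functions are Solovay functionals, and the theorem says that an extension of that method produces all ML-reductions. Condition (4) refers only to finite initial segments of $A$ and $B$. We obtain (1)$\to$(2) as a case of Theorem~\ref{thm:closed}, in which $\{A\}$ is replaced by an arbitrary $F_\sigma$ subset of Baire space.

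\smallskip
\noindent\emph{An effective list of ML-reductions.}
The same construction gives a normal form.

\begin{theorem}\label{thm:list}
There is a computable sequence $\seq{\Lambda_r}$ of Turing functionals such that for all sets $A$ and $B$,
\[ A\leML B\quad\Longleftrightarrow\quad \exists r\ \ A=\Lambda_r^{B\oplus\Halt}. \]
In particular, $\leML$ is a $\Sigma^0_4$ relation on $2^\w\times2^\w$.
\end{theorem}

This answers both questions on complexity from \cite{GMNT}. Together with a theorem of Ng \cite{Ng}, it proves the conjecture with which that paper ends: the ML-ideal of strongly jump-traceable sets is not principal (Corollary~\ref{cor:SJT}). We also show that if $A\nleML B$, then some random sequence computable from $(B\oplus\Halt)'$ witnesses this (Proposition~\ref{prop:witness}).

\smallskip
\noindent\emph{Beyond the $K$-trivials.}
In the earlier examples, the surplus is generated by c.e.\ sets; for $K$-trivials this follows from \cite[Thm.~3.1]{GMNT}. A relative version holds in general.

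\begin{theorem}\label{thm:ce}
$A\leML B$ if and only if there is a set $C$, c.e.\ in $B$, such that $A\leT C$ and $C\equiv_{\mathrm{ML}}B$.
\end{theorem}

The relativisation is necessary. In Section~\ref{sec:generic} we show that if $B$ is weakly 3-generic, then no noncomputable c.e.\ set is ML-below $B$, and yet some set is ML-below $B$ without being Turing below it. So ML-reducibility is not determined by its instances in which $A$ is $K$-trivial or $A=\Halt$. On the way we show that the sets computable from weakly 2-random sequences form an arithmetical class.

\smallskip
\noindent\emph{The method.}
Our construction draws on several earlier ideas. Coding into a $\Pi^0_1$ class of positive measure, and replacing codes that leave the class, is from \cite{Gacs,Kucera}. Reserving oracles of a prescribed measure is the idea behind the hungry sets of \cite{HNS} and the ravenous sets of \cite{GMN,GMNT}. As in the golden run method of Nies \cite{Nies05}, we run a tree of procedures and extract the reduction from a node that cannot be found effectively. Non-reductions come from forcing with $\Pi^0_1$ classes of positive measure, as they do for Day and Miller \cite{DM}. The new ingredient is a way of exchanging codes that lets different requirements use different random programs for $B$.

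Solovay functionals are related to the layerwise computability of Hoyrup and Rojas \cite{HR}, and more closely to its ``exact'' variant due to H\"olzl and Shafer \cite{HS}. Kuyper \cite{Kuyper} studied how uniformly a problem can be solved from all random oracles, which corresponds to the case that $B$ is computable.

We leave the following open. The variant of $\leML$ in part (a) is mentioned at the end of \cite[Section~7]{GMNT}.

\begin{question}
Suppose that $A\nleML B$.
(a) If $A$ and $B$ are $\Delta^0_2$, must there be a $\Delta^0_2$ witness?
(b) If some 2-random sequence computes $B$, must there be a 2-random witness?
\end{question}

\section{Definitions and basic facts}\label{sec:defs}

We write $\preceq$ for the initial segment relation, $\prec$ for its strict version, and $\mu$ for Lebesgue measure. The output $\Phi^X$ of a Turing functional is the longest sequence of numbers, finite or infinite, on which it converges. The part of the output obtained by queries to a string $\sigma$ is $\Phi^\sigma$. The part obtained in $s$ steps is $\Phi_s^X$, a finite string that depends only on $X\uhr s$. We let $\Phi^{-1}[\alpha]=\{X:\Phi^X\succeq\alpha\}$.

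As in \cite{GMNT} we use a universal functional: $\Upsilon^{0^e1X}$ is the longest binary initial segment of $\Phi_e^X$. Thus $A\leML B$ if and only if every random program for $B$ computes~$A$.

The classes $P_c$ are uniformly $\Pi^0_1$ and increasing, $\mu(P_c)\ge1-2^{-c}$, and their union is the class of random sequences. We use the following standard facts; see \cite{NiesBook}.

\begin{fact}\label{fact}\
\begin{enumerate}
\item[(a)] For each ML-test $\seq{V_m}$ and each $c$, there is $m$ such that $V_m\cap P_c=\emptyset$.
\item[(b)] For each string $\sigma$ and each $c$, there is $c'$ such that $\sigma X\in P_{c'}$ for all $X\in P_c$.
\item[(c)] A random sequence lies in only finitely many members of a \emph{Solovay test}, that is, a uniformly $\Sigma^0_1$ sequence of classes whose measures have a finite sum.
\item[(d)] Each Turing degree above that of $\Halt$ contains a random sequence \cite{Kucera}. So each set $B$ has a random program computable from $B\oplus\Halt$.
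\end{enumerate}
\end{fact}

\begin{definition}\label{def:Solovay}
Let $\Theta$ be a sequence of locally constant maps $X\mapsto\Theta_s^X$ from $2^\w$ to $\w^{<\w}$, given by a computable sequence of finite tables. We say that $\Theta$ \emph{restarts} on $X$ at $s$ if $X$ is in the clopen set
\[ R_s=\{X:\Theta_s^X\not\preceq\Theta_{s+1}^X\}. \]
The \emph{total cost} of $\Theta$ is $\sum_s\mu(R_s)$. If it is finite, we call $\Theta$ a \emph{Solovay functional}.
\end{definition}

If $X$ is random, then by Fact~\ref{fact}(c) the strings $\Theta_s^X$ are nondecreasing from some stage on. We write $\Theta^X$ for their limit. It is either a finite string or an $X$-computable function.

Here is the motivating example, which recasts the proof of \cite[Prop.~4.2]{BGKNT}. Suppose that an approximation $\seq{A_s}$ obeys a cost function $\cost$, and that $\seq{V_n}$ is a nested test with $\mu(V_{n,s})\le\cost(n,s)$. Let $\Theta_s^X=A_s\uhr n$ for the least $n$ such that $X\notin V_{n,s}$. If $x$ is least with $A_s(x)\ne A_{s+1}(x)$, then $R_s\subseteq V_{x,s}$. So $\Theta$ is a Solovay functional, and it computes $A$ from each random member of $\bigcap_nV_n$.

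\begin{lemma}\label{lem:finite}
For each Solovay functional $\Theta$ and each $c$, there is $d$ such that every $X\in P_c$ satisfies $\Theta^X=\Phi_i^X$ for some $i\le d$.
\end{lemma}

\begin{proof}
The oracles on which $\Theta$ restarts at least $m$ times form a $\Sigma^0_1$ class of measure $O(1/m)$, uniformly in $m$. By Fact~\ref{fact}(a), the number of restarts is bounded on $P_c$. For each $m$, there is a Turing functional that outputs the union of the strings $\Theta_s^X$ over those $s$ that are preceded by exactly $m$ restarts. It agrees with $\Theta$ on the oracles with exactly $m$ restarts in all.
\end{proof}

\begin{proposition}\label{prop:norestart}
$A\leT B$ if and only if there is a Turing functional $\Psi$ such that $\Psi^X=A$ for every random program $X$ for $B$.
\end{proposition}

\begin{proof}
The direction from left to right is clear. For the other one, define a functional $\Phi_e$ that reads its oracle in rounds. In round $m\ge1$ it reads one data bit and $m+1$ control bits. If some control bit is $1$, it extends its output to $\Upsilon_m^\delta$, where $\delta$ consists of the $m$ data bits read so far. If all control bits are $0$, it \emph{escapes}: it runs $\Upsilon$ on the unread part of the oracle, and copies that output from its own current length onwards.

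Call $\sigma$ \emph{suitable} if it consists of complete rounds without an escape, and the output after these rounds is an initial segment of $B$. This is a $B$-computable property. If $\sigma$ is suitable, then appending an escape and a random program for $B$ gives a random $Z$ with $\Phi_e^Z=B$. Hence $\Psi^{0^e1\sigma}\preceq A$.

The probability of never escaping is at least $1/2$. So by van Lambalgen's theorem there is a random $Z$ that never escapes and whose data bits form a program for $B$. As $\Psi^{0^e1Z}=A$, suitable strings yield arbitrarily long initial segments of $A$.
\end{proof}

\section{A tree of Solovay functionals}\label{sec:construction}

The construction in this section is computable, and mentions neither $A$ nor $B$. It produces a Turing functional $\Gamma$, a tree of \emph{cells}, and a Solovay functional for each cell.

We first explain the idea. Suppose that (2) of Theorem~\ref{thm:main} fails. We want a random $Y$ such that $\Gamma^Y=B$ and $\Psi^Y\ne A$ for each functional $\Psi$. We work with two copies of Cantor space: the programs $X$, read by $\Upsilon$, and the \emph{codes} $Y$, read by $\Gamma$. To deal with one $\Psi$, we lend codes to programs, in a fixed proportion of measure, and let each program output what $\Psi$ outputs on its codes. If codes are lost, for instance because they leave $P_1$, then a proportional set of programs restarts with fresh codes. No code is lost twice, so this defines a Solovay functional $\Theta$. By assumption $\Theta^X\ne A$ for some random program $X$ for $B$. So $X$ leads us either to codes on which $\Psi$ makes an error, or to codes on which $X$ waits forever for more output. Among these codes we deal with the next functional.

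The difficulty is that the next functional may need a different program $X'$. So the next level has to follow all programs, and it extends $\Gamma$ along paths that $X$ never takes. If $\Psi$ produces more output on a code that was sent along such a path, then the code is of no use to either level. Replacing all such codes could exhaust our supply. We therefore leave such a code where it is, and replace it only after a waiting program has passed by and collected it. This keeps the measure of stranded codes small. Moreover, no code is stranded along $B$, because $X$ passes every initial segment of $B$ and is still waiting. So the next level can follow $X'$ without obstruction.

\smallskip
\noindent\emph{Cells.}
We number the cells $0,1,2,\dots$ in the order of their creation. They form a tree, whose root $0$ has depth $0$. A cell counts as its own ancestor and descendant. Let
\[ \epsilon_r=2^{-r-4}. \]
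Each cell $r$ has a \emph{position} $\tau_r\in2^{<\w}$ and a clopen set $D_r$ of codes. A cell $q\ne0$ with parent $r$ has in addition
\begin{itemize}
\item a \emph{track} $k\in\w$, which determines its \emph{weight} $w_q=2^{-k}\epsilon_r$;
\item a \emph{label} $\alpha_q\in\w^{<\w}$;
\item a clopen set $U_q$ of programs, its \emph{tenants};
\item the functional $\Psi_q=\Phi_e$, where $\seq{e,j}$ is the depth of $r$.
\end{itemize}
We call $q$ a \emph{main cell} if $k=0$, and a \emph{side cell} otherwise. The root is neither. Main cells will serve to force divergence, and side cells to force errors. A program is \emph{on track $k$ of $r$} if it is a tenant of a child of $r$ with track $k$.

After a cell $q$ is created, only $D_q$ and $U_q$ change, and they only shrink. A cell $r$ is \emph{alive} while $D_r\ne\emptyset$. Its \emph{pool} is
\[ L_r=D_r\setminus\bigcup\{D_q: q\text{ is a child of }r\}. \]

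Between the actions described below, the following will hold for all cells $r$ and all children $q$ of $r$.
\begin{enumerate}
\item[(I1)] The children of $r$ have pairwise disjoint sets of codes, all contained in $D_r$. Children with the same track have pairwise disjoint sets of tenants.
\item[(I2)] $\mu(D_q)=w_q\,\mu(U_q)$.
\item[(I3)] $\tau_q\succ\tau_r$. If $X\in U_q$ then $\Upsilon^X\succeq\tau_q$. If $Y\in D_q$ then $\Psi_q^Y\succeq\alpha_q$.
\item[(I4)] If $Y\in L_r$, then the current value of $\Gamma^Y$ is $\tau_r$.
\item[(I5)] If $r$ is alive, then $\mu(D_r)\ge4\epsilon_r$.
\end{enumerate}
By (I1) and (I2), the children of $r$ hold codes of total measure at most $\sum_k2^{-k}\epsilon_r=2\epsilon_r$. So by (I5), if $r$ is alive then
\begin{equation}\label{eq:pool}
\mu(L_r)\ \ge\ \mu(D_r)/2\ \ge\ 2\epsilon_r.
\end{equation}

To \emph{withdraw} a clopen set $E$ from a cell $q$ is to remove $E$ from $D_q$ and, if $q\ne0$, to remove from $U_q$ a clopen set of the measure that restores (I2). The programs removed in this way are \emph{evicted}. To \emph{discard} $E$ is to withdraw it from all cells. To \emph{tidy up} is to repeat the following as long as possible: pick a live cell $q\ne0$ with $\mu(D_q)<4\epsilon_q$, and discard $D_q$. This terminates, since only finitely many cells exist at any time.

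All measures involved are dyadic rationals and all weights are powers of $2$. So clopen subsets of the required measures can always be chosen effectively.

\smallskip
\noindent\emph{The actions at stage $s$.}
Each action applies only if its cell is alive, and is followed by tidying up.

\smallskip
\noindent$\Supply(r,b)$, for a cell $r$ and $b\in\{0,1\}$. Let $V$ be the set of $X$ that are not on track $0$ of $r$ and satisfy $\Upsilon_s^X\succeq\tau_rb$. Call $Y\in L_r$ \emph{quiet} if $\Psi_{q,s}^Y\not\succ\alpha_q$ for every main ancestor $q$ of $r$. Do nothing unless $V\ne\emptyset$ and the quiet codes have measure at least $\epsilon_r$. In that case choose a clopen set $E$ of quiet codes with $\mu(E)=\epsilon_r\mu(V)$. Create a main child of $r$ with codes $E$, tenants $V$, position $\tau_rb$, and the empty label. Extend $\Gamma^Y$ to $\tau_rb$ for all $Y\in E$.

\smallskip
\noindent$\Collect(q,\tau,i)$, for a main cell $q$, a binary string $\tau$, and $i\in\w$. Let
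\begin{align*}
V&=\{X\in U_q:\Upsilon_s^X\succeq\tau\},\\
E&=\{Y\in D_q:\text{currently }\Gamma^Y=\tau,\text{ and }\Psi_{q,s}^Y\succeq\alpha_qi\}.
\end{align*}
Do nothing unless both sets are nonempty. In that case choose clopen $V'\subseteq V$ and $E'\subseteq E$ with $\mu(E')=w_q\mu(V')$, such that $V'=V$ or $E'=E$. Withdraw $E'$ from all proper descendants of $q$. Then move $E'$ and $V'$ from $q$ to a new main cell, which has the same parent as $q$, position $\tau$, and label $\alpha_qi$. The move of $V'$ does not count as an eviction.

\smallskip
\noindent$\Split(q,k)$, for a main cell $q$ with parent $r$, and $k\ge1$. Let $V$ be the set of tenants of $q$ that are not on track $k$ of $r$. Do nothing if $V=\emptyset$. Otherwise choose a clopen $E\subseteq L_q$ with $\mu(E)=2^{-k}\epsilon_r\mu(V)$. This measure is at most $\mu(D_q)/2$ by (I2), so $E$ exists by \eqref{eq:pool}. Withdraw $E$ from $q$. Create a child of $r$ with track $k$, codes $E$, tenants $V$, position $\tau_q$, and label $\alpha_q$.

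\smallskip
\noindent\emph{Construction.}
Initially only the root exists, $D_0=2^\w$, and $\tau_0$ and all $\Gamma^Y$ are empty. Fix a computable decreasing sequence of clopen sets $P_{1,s}$ with intersection $P_1$. At stage $s$, discard $2^\w\setminus P_{1,s}$ and tidy up. Then perform, one at a time, all actions whose cell existed at the beginning of the stage and whose parameters satisfy $|\tau|,i,k\le s$. Perform the $\Split$ actions before the others.

\subsubsection*{Verification}

\begin{lemma}\label{lem:invariants}
No code enters the pool of a cell after that cell's creation. Conditions \textup{(I1)--(I5)} hold between actions.
\end{lemma}

\begin{proof}
Suppose that a code leaves a child $q$ of $r$. If this is due to $\Collect(q,\tau,i)$ or $\Split(q,k)$, then it enters another child of $r$. Otherwise it is discarded, or collected by an ancestor of $r$, and in both cases it leaves $D_r$. So it does not enter $L_r$.

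We check the conditions by induction. (I1) and (I2) are built into the actions. So is (I3), once we note that $\tau\succeq\tau_q$ whenever $\Collect(q,\tau,i)$ creates a cell. This follows from (I3) and (I4), as each code of $q$ lies in the pool of a descendant of $q$.

(I4) holds for a cell when it is created. It persists because pools only shrink, distinct pools are disjoint, and $\Gamma^Y$ changes only when $Y$ leaves its pool. This also shows that $\Gamma$ is a well-defined Turing functional.

Tidying up ensures (I5) for $r\ne0$. The root loses only discarded codes, and each cell is picked at most once while tidying up. Hence
\[ \mu(D_0)\ \ge\ \mu(P_1)-\sum_{q\ge1}4\epsilon_q\ \ge\ \frac12-\frac14\ =\ 4\epsilon_0. \qedhere \]
\end{proof}

For a cell $r$, let $\Theta_{r,s}^X$ be the label of the main child of $r$ that has $X$ as a tenant at the end of stage $s$. If there is no such child, let $\Theta_{r,s}^X$ be empty.

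\begin{lemma}\label{lem:evictions}
A random program is evicted only finitely often from any given track of any given cell. Each $\Theta_r$ is a Solovay functional.
\end{lemma}

\begin{proof}
Fix $r$ and $k$. Codes reach the main children of $r$ only from $L_r$ or from other main children, and they reach the side children only from main children. A code that is withdrawn from a child of $r$ either leaves $D_r$ for good, or passes from a main child to a side child. By Lemma~\ref{lem:invariants} it never returns to $L_r$. So each code is withdrawn at most once from the children of $r$ with track $k$.

Withdrawing codes of measure $x$ from such a child evicts programs of measure $2^kx/\epsilon_r$. So the measures of the sets evicted from track $k$ of $r$ add up to at most $2^k/\epsilon_r$, and these sets form a Solovay test.

A tenant of a main cell leaves it only by an eviction, or by moving to a main sibling whose label extends the old one. So each restart of $\Theta_r$ on $X$ requires an eviction of $X$ from track $0$ of $r$. The total cost of $\Theta_r$ is therefore at most $1/\epsilon_r$.
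\end{proof}

Let $\overline D_r$, $\overline U_r$ and $\overline L_r$ be the intersections of the successive values of $D_r$, $U_r$ and $L_r$. They are $\Pi^0_1$ classes, uniformly in the cell $r$. We call $r$ \emph{permanent} if it is alive forever; by compactness this means that $\overline D_r\ne\emptyset$. The root is permanent by the estimate in the proof of Lemma~\ref{lem:invariants}. By (I2), so is each cell $q$ with $\overline U_q\ne\emptyset$.

\begin{lemma}\label{lem:side}
Let $X$ be random. Suppose that $X$ is on track $0$ of $r$ at the end of stage $t$, and is not evicted from it later. Then $r$ has a permanent side child $p$ such that $\alpha_p\succeq\Theta_{r,t}^X$, and $\tau_p$ is the position of a main child of $r$ that has $X$ as a tenant at some time after stage $t$.
\end{lemma}

\begin{proof}
Let $k=t+1$, so track $k$ is unused up to the end of stage $t$. At the beginning of each later stage, $X$ is a tenant of a main child $q$ of $r$. It still is when $\Split(q,k)$ is performed, because no $\Collect$ action has yet taken place at that stage. This action puts $X$ on track $k$ of $r$ unless it is there already.

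Side cells lose tenants only by eviction. So by Lemma~\ref{lem:evictions} there is a child $p$ of $r$ with track $k$ such that $X\in\overline U_p$. It was created after stage $t$, with the position and label of a main child that then had $X$ as a tenant. That label extends $\Theta_{r,t}^X$.
\end{proof}

From now on $\Gamma^Y$ denotes the final output. The next definition makes precise the stranded codes of the informal discussion.

\begin{definition}\label{def:good}
A main cell $q$ is \emph{blocked at} a string $\tau$ if there is $Y\in\overline D_q$ with $\Gamma^Y=\tau$ and $\Psi_q^Y\succ\alpha_q$. It is \emph{blocked along $B$} if it is blocked at some $\tau\prec B$.

A cell $r$ \emph{lies on $B$} if it is permanent and $\tau_r\prec B$. It is \emph{$B$-good} if it lies on $B$ and none of its main ancestors is blocked along $B$.
\end{definition}

The root is $B$-good for every $B$. A side child of a $B$-good cell is $B$-good as soon as it lies on $B$.

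\begin{lemma}\label{lem:key}
Let $r$ be $B$-good, and let $X$ be a random program for $B$.
\begin{enumerate}
\item[(a)] From some stage on, $X$ is on track $0$ of $r$ and is not evicted from it.
\item[(b)] If $\Theta_r^X$ is finite, then $r$ has a $B$-good main child.
\item[(c)] For each finite $\alpha\preceq\Theta_r^X$, the cell $r$ has a $B$-good side child whose label extends $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:pool}, $\mu(\overline L_r)\ge2\epsilon_r$. Let $Y\in\overline L_r$, and let $q$ be a main ancestor of $r$. Then $Y\in\overline D_q$ and $\Gamma^Y=\tau_r\prec B$. Since $q$ is not blocked along $B$, we have $\Psi_q^Y\not\succ\alpha_q$. So all members of $\overline L_r$ are quiet at all times, and $\Supply(r,b)$ never lacks quiet codes.

Let $\tau_rb\prec B$. At each sufficiently late stage, $\Supply(r,b)$ puts $X$ on track $0$ of $r$ unless it is there already. Now apply Lemma~\ref{lem:evictions}.

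(b) After the stage given by (a), each move of $X$ to another main child of $r$ lengthens its label. So there are only finitely many moves, and $X\in\overline U_q$ for some main child $q$ of $r$. By (I3), $q$ lies on $B$. It remains to show that $q$ itself is not blocked along $B$.

Suppose that $Y\in\overline D_q$, $\Gamma^Y=\tau\prec B$, and $\Psi_q^Y\succeq\alpha_qi$. When $\Collect(q,\tau,i)$ is performed at a sufficiently late stage, we have $Y\in E$. We also have $X\in V$, because $\Upsilon^X=B$. The action removes all of $E$ or all of $V$ from $q$. This contradicts $Y\in\overline D_q$ or $X\in\overline U_q$.

(c) Apply Lemma~\ref{lem:side} with a stage $t$ as in (a) that is so large that $\Theta_{r,t}^X\succeq\alpha$. By (I3), $\tau_p\prec\Upsilon^X=B$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $r_0=0,r_1,r_2,\dots$ be cells that lie on $B$, each a child of the preceding one. Then $\bigcap_d\overline D_{r_d}$ is nonempty. Each of its members $Y$ is random and satisfies $\Gamma^Y=B$. Further, for $q=r_d$ with $d\ge1$ we have $\Psi_q^Y\succeq\alpha_q$, with equality if $q$ is a main cell.
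\end{lemma}

\begin{proof}
The intersection is nonempty by compactness, and it is contained in $\overline D_0\subseteq P_1$. By (I3) and (I4), $\Gamma^Y\succeq\tau_{r_d}$ and $|\tau_{r_d}|\ge d$ for all $d$, so $\Gamma^Y=B$. Also $\Psi_q^Y\succeq\alpha_q$ by (I3).

Suppose that $q$ is a main cell and $\Psi_{q,s}^Y\succ\alpha_q$. Choose a descendant $r$ of $q$ on the path that is created after stage $s$. At its creation $r$ has no children, so $Y\in L_r$. Later $Y$ belongs to a child of $r$. The only action that moves codes from $L_r$ to a child of $r$ is $\Supply(r,b)$, and it moves only quiet codes. But $Y$ is not quiet after stage $s$, a contradiction.
\end{proof}

\section{Every ML-reduction is given by a Solovay functional}\label{sec:uniform}

We try to build a path of $B$-good cells that meets one requirement at each level. If this fails, then the cell at which it fails provides the reduction.

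\begin{definition}\label{def:secure}
Let $\CC\subseteq\w^\w$ be closed. A cell $r$ \emph{secures $\CC$ along $B$} if $r$ is $B$-good, and every $B$-good child of $r$ is a side cell whose label has an extension in $\CC$.
\end{definition}

In the next theorem the closed sets are not assumed to be effective in any way.

\begin{theorem}\label{thm:closed}
Let $\CC_0,\CC_1,\dots$ be closed subsets of $\w^\w$. The following are equivalent for a set $B$.
\begin{enumerate}
\item[(i)] Every random sequence that computes $B$ computes a member of $\bigcup_j\CC_j$.
\item[(ii)] Some cell secures some $\CC_j$ along $B$.
\item[(iii)] There are $j$ and a Solovay functional $\Theta$ such that $\Theta^X\in\CC_j$ for every random program $X$ for $B$.
\end{enumerate}
In fact, if $r$ secures $\CC_j$ along $B$, then \textup{(iii)} holds for this $j$ and $\Theta=\Theta_r$.
\end{theorem}

\begin{proof}
(i)$\to$(ii) Suppose that (ii) fails. Let $r_0=0$. Given the $B$-good cell $r_d$, where $d=\seq{e,j}$, we use that it does not secure $\CC_j$. So it has a $B$-good child $r_{d+1}$ that is a main cell or has a label with no extension in $\CC_j$.

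Take $Y$ as in Lemma~\ref{lem:path}. It is random and computes $B$. Let $d=\seq{e,j}$ and $q=r_{d+1}$, so that $\Psi_q=\Phi_e$. If $q$ is a main cell, then $\Phi_e^Y$ is finite. Otherwise $\Phi_e^Y$ extends a string with no extension in $\CC_j$. Thus $\Phi_e^Y\notin\CC_j$ for all $e$ and $j$, and (i) fails.

(ii)$\to$(iii) Suppose that $r$ secures $\CC_j$ along $B$, and let $X$ be a random program for $B$. By Lemma~\ref{lem:key}(b), $\Theta_r^X$ is infinite. By Lemma~\ref{lem:key}(c), each of its finite initial segments has an extension in $\CC_j$. As $\CC_j$ is closed, $\Theta_r^X\in\CC_j$.

(iii)$\to$(i) If $Z$ is random and $\Phi_e^Z=B$, then $X=0^e1Z$ is a random program for $B$, and $\Theta^X\leT Z$.
\end{proof}

To obtain the finitary condition (4) of Theorem~\ref{thm:main} we need compactness. The next lemma provides it, by converting programs into programs with computably bounded use. It is a variant of the usual allocation of intervals to a semimeasure. Let $u(0)=0$ and $u(n+1)=u(n)+n+2$. In the rest of this section, $\rho$ and $\rho'$ range over binary strings whose length is a value of $u$.

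\begin{lemma}\label{lem:use}
There are uniformly $\Sigma^0_1$ classes $S_\rho$, and a partial computable map $\rho\mapsto\rho^*\in2^{<\w}$ that is defined exactly when $S_\rho\ne\emptyset$, such that:
\begin{enumerate}
\item[(a)] $S_{\rho'}\subseteq S_\rho$ if $\rho\preceq\rho'$, and $S_\rho\cap S_{\rho'}=\emptyset$ if $\rho,\rho'$ are incomparable;
\item[(b)] $\mu(S_\rho)\le2^{1-|\rho|}$;
\item[(c)] $|\rho|=u(|\rho^*|)$ whenever $\rho^*$ is defined, and $\Upsilon^{-1}[\tau]=\bigcup\{S_\rho:\rho^*=\tau\}$ for each binary string $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\rho|=u(n)$ we give $S_\rho$ the capacity $a_n=(2-2^{-n})2^{-u(n)}$. For the empty string $\rho$, let $S_\rho=2^\w$ and let $\rho^*$ be empty.

Let $|\rho|=u(n)$. It has $N=2^{n+2}$ extensions of length $u(n+1)$, and $a_n\le(N-1)a_{n+1}$ because
\[ 2-2^{-n}\le(1-2^{-n-2})(2-2^{-n-1}). \]
For each $b\in\{0,1\}$, enumerate $S_\rho\cap\Upsilon^{-1}[\rho^*b]$ in disjoint clopen pieces. Put them into the class $S_{\rho'}$ currently assigned to $b$, subdividing a piece when necessary to respect the capacity. Whenever something is to be placed, and no class is assigned to $b$ or the assigned class is full, assign to $b$ an unused extension $\rho'$ and let $(\rho')^*=\rho^*b$.

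If measures $x_0$ and $x_1$ are to be placed by some stage, then $x_0+x_1\le a_n$. So the number of extensions needed is
\[ \lceil x_0/a_{n+1}\rceil+\lceil x_1/a_{n+1}\rceil<a_n/a_{n+1}+2\le N+1. \]
Hence we never run out of extensions, and (a)--(c) hold by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\to$(2) Apply Theorem~\ref{thm:closed} with $\CC_j=\{A\}$ for all $j$.

(2)$\to$(3) This follows from Lemma~\ref{lem:finite}.

(3)$\to$(4) By Lemma~\ref{lem:use}, we can define Turing functionals by
\[ \Xi^X=\bigcup\{\rho:X\in S_\rho\},\qquad \Delta^Y=\bigcup\{\rho^*:\rho\prec Y\text{ and }\rho^*\text{ is defined}\}. \]
Fix $c$. The classes $V_m=\bigcup\{S_\rho:[\rho]\cap P_m=\emptyset\}$ are uniformly $\Sigma^0_1$. Summing over the minimal such $\rho$ gives $\mu(V_m)\le2^{1-m}$. By Fact~\ref{fact}(a), fix $m$ such that $V_m\cap P_c=\emptyset$.

If $\Delta=\Phi_e$ and $\Delta^Y=B$, then $0^e1Y$ is a program for $B$. So by (3) and Fact~\ref{fact}(b), there is $d_0$ such that each $Y\in P_m$ with $\Delta^Y=B$ satisfies $\Phi_i^Y=A$ for some $i\le d_0$. Let $d$ bound indices for the compositions $\Phi_i\circ\Xi$, $i\le d_0$.

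Given $k$, consider the strings $\rho$ such that
\[ \rho^*\prec B,\qquad[\rho]\cap P_m\ne\emptyset,\qquad\Phi_i^\rho\not\succeq A\uhr k\ \text{ for all }i\le d_0. \]
They form a finitely branching tree, which has no infinite path by the choice of $d_0$. So for some $n$ it contains no string of length $u(n)$. Let $X\in P_c\cap\Upsilon^{-1}[B\uhr n]$. Then $X\in S_\rho$ for some $\rho$ with $\rho^*=B\uhr n$, and $[\rho]$ meets $P_m$ because $X\notin V_m$. Hence $\Phi_i^\rho\succeq A\uhr k$ for some $i\le d_0$. As $\Xi^X\succeq\rho$, this gives $(\Phi_i\circ\Xi)^X\succeq A\uhr k$.

(4)$\to$(1) Let $X\in P_c$ be a program for $B$, and take $d$ as in (4). For each $k$ there is $i\le d$ with $\Phi_i^X\succeq A\uhr k$. Some $i$ serves for infinitely many $k$, and then $\Phi_i^X=A$.
\end{proof}

\section{The ML-reductions can be listed effectively}\label{sec:list}

Whether a cell with a given number is ever created, and whether it is permanent, can be decided by $\Halt$. A main cell $q$ is blocked at $\tau$ if and only if for some $s$ the $\Pi^0_1$ class
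\[ \{Y\in\overline D_q:\ \Psi_{q,s}^Y\succ\alpha_q,\text{ and }\Gamma^Y\text{ has the value }\tau\text{ at the end of each stage }t\ge s\} \]
is nonempty. This is a $\Sigma^0_2$ condition. So, uniformly in $B$, the set of cells that lie on $B$ is computable in $B\oplus\Halt$, and the set of main cells blocked along $B$ is c.e.\ in $B\oplus\Halt$.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
With oracle $B\oplus\Halt$ and input $n$, the functional $\Lambda_r$ does the following. It diverges if one of the checks fails.
\begin{enumerate}
\item[(a)] Check that $r$ is a cell that lies on $B$, and that no main ancestor of $r$ is enumerated as blocked along $B$ within $n$ steps.
\item[(b)] Wait until each main child $q\le n$ of $r$ that lies on $B$ is enumerated as blocked along $B$.
\item[(c)] Check that the labels of the side children $q\le n$ of $r$ that lie on $B$ are pairwise comparable.
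\item[(d)] Search for a side child $q$ of $r$ that lies on $B$ and has $|\alpha_q|>n$. Output $\alpha_q(n)$.
\end{enumerate}
By Theorem~\ref{thm:closed}, it suffices to show that $\Lambda_r^{B\oplus\Halt}=A$ if and only if $r$ secures $\{A\}$ along $B$.

Suppose that $\Lambda_r^{B\oplus\Halt}=A$. Then $r$ is $B$-good by (a), and it has no $B$-good main child by (b). By (c) and (d), the labels of its $B$-good side children are initial segments of $A$. Conversely, suppose that $r$ secures $\{A\}$ along $B$. Then (a)--(c) succeed for each $n$. There is a random program $X$ for $B$, and $\Theta_r^X=A$. So by Lemma~\ref{lem:key}(c) the search in (d) succeeds, and it returns $A(n)$.

Finally, ``$\Lambda_r^{B\oplus\Halt}(n)$ converges to $A(n)$'' is a $\Sigma^0_2$ property of $A,B,r,n$. Hence $\leML$ is $\Sigma^0_4$.
\end{proof}

\begin{cor}
ML-completeness among the $K$-trivial sets is an arithmetical property.
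\end{cor}

\begin{proof}
By \cite{BGKNT} there is a c.e.\ set $S$ that is ML-complete among the $K$-trivials. A $K$-trivial set $B$ is ML-complete if and only if $S\leML B$.
\end{proof}

\begin{cor}\label{cor:SJT}
The ML-ideal of strongly jump-traceable sets is not principal.
\end{cor}

\begin{proof}
Suppose that $B$ generates it. Then $B$ is strongly jump-traceable, hence $K$-trivial \cite{DG}, hence $\Delta^0_2$. By Theorem~\ref{thm:list} the set $\{e:W_e\leML B\}$ is $\Sigma^0_3$ relative to $\Halt$, so it is $\Sigma^0_4$. But Ng \cite{Ng} proved that $\{e:W_e\text{ is strongly jump-traceable}\}$ is $\Pi^0_4$-complete.
\end{proof}

We can also bound the complexity of witnesses. In particular, ML-reducibility between $\Delta^0_2$ sets is determined by the $\Delta^0_3$ random sequences.

\begin{proposition}\label{prop:witness}
If $A\nleML B$, then there is a random $Y\leT(B\oplus\Halt)'$ such that $B\leT Y$ and $A\nleT Y$.
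\end{proposition}

\begin{proof}
If $A\nleT B\oplus\Halt$, use Fact~\ref{fact}(d). Suppose that $A\leT B\oplus\Halt$. For each cell $r$ there is a random program $X$ for $B$ with $\Theta_r^X\ne A$. So by Lemma~\ref{lem:key}, for each $d$, each $B$-good cell has a $B$-good child that is a main cell, or has a label of length at least $d$ that is not an initial segment of $A$. Choosing $r_{d+1}$ to be such a child of $r_d$, we obtain a path computable in $(B\oplus\Halt)'$.

Let $Y$ be as in Lemma~\ref{lem:path}. Then $Y$ is random, $B\leT Y$, and $A\nleT Y$. For infinitely many $d$, the functional of $q=r_{d+1}$ is the identity. Such a $q$ is not a main cell, as $\Psi_q^Y=Y$ is infinite. So $\alpha_q\prec Y$ and $|\alpha_q|\ge d$. Thus the path computes $Y$.
\end{proof}

\section{Each ML-cone is generated by relatively c.e.\ sets}\label{sec:ce}

A \emph{modulus} for an approximation $\seq{A_t}$ of $A$ is a function $f$ such that $A_t(n)=A(n)$ for all $n$ and all $t\ge f(n)$. Following the pattern of \cite[Section~3]{GMNT}, we derive Theorem~\ref{thm:ce} from a statement about moduli.

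\begin{lemma}\label{lem:modulus}
If $A\leML B$, then $A$ has a $B$-computable approximation for which every random program for $B$ computes a modulus.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ce}, assuming Lemma~\ref{lem:modulus}]
The direction from right to left is clear. Suppose that $A\leML B$, and take $\seq{A_t}$ from the lemma. Let $H$ be the set of pairs $\seq{n,m}$ such that $A_t(n)$ changes at least $m$ times. Then $C=B\oplus H$ is c.e.\ in $B$, and it computes $A$. Any oracle that computes both $B$ and a modulus computes $C$. So $C\equiv_{\mathrm{ML}}B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modulus}]
Let $r$ secure $\{A\}$ along $B$. The idea is that a random program with a wrong label must eventually be evicted, or move to a position off $B$. By compactness, $B$ can wait for this to happen.

For $t,n\in\w$ and $b\in\{0,1\}$, let $F_{t,n,b}$ be the class of $X\in P_t$ such that
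\begin{itemize}
\item $\Theta_{r,t}^X(n)$ is defined and equals $b$;
\item $X$ is not evicted from track $0$ of $r$ after stage $t$; and
\item $\tau_q\prec B$ for each main child $q$ of $r$ that has $X$ as a tenant after stage $t$.
\end{itemize}
These classes are uniformly $\Pi^0_1$ relative to $B$. If $F_{t,n,b}$ is nonempty, then by Lemma~\ref{lem:side} the cell $r$ has a $B$-good side child $p$ with $\alpha_p(n)=b$, and so $A(n)=b$.

Using $B$, search for $b$ such that $F_{t,n,1-b}=\emptyset$, and let $A_t(n)$ be the first $b$ found. The search halts, because emptiness is c.e.\ in $B$ and $b=A(n)$ qualifies. If $F_{t,n,A(n)}\ne\emptyset$, then $A_t(n)=A(n)$.

Let $X$ be a random program for $B$. Choose a stage $t_0$ as in Lemma~\ref{lem:key}(a) such that $X\in P_{t_0}$. Let $f(n)$ be the least $t\ge t_0$ with $|\Theta_{r,t}^X|>n$. Since $\Theta_r^X=A$, the function $f$ is total and $X$-computable. For $t\ge f(n)$ we have $X\in F_{t,n,A(n)}$, and hence $A_t(n)=A(n)$. As $B$ has a random program, this also shows that $\seq{A_t}$ converges to~$A$.
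\end{proof}

\section{Weak 2-randomness and generic sets}\label{sec:generic}

A sequence is \emph{weakly 2-random} if it lies in no null $\Pi^0_2$ class. By a theorem of Hirschfeldt and Miller (see \cite[Section~5.3]{NiesBook}), these are exactly the random sequences that compute no noncomputable c.e.\ set.

\begin{cor}\label{cor:W2R}
A set $B$ is computable from a weakly 2-random sequence if and only if no noncomputable c.e.\ set is ML-reducible to $B$. The class of such sets $B$ is arithmetical.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:closed} with the $\CC_j$ listing the singletons of the noncomputable c.e.\ sets. Then use Theorem~\ref{thm:list}.
\end{proof}

Bienvenu and Porter \cite{BP} proved that every comeagre class has a member that is computable from a weakly 2-random sequence. With the normal form we can name a level of genericity that guarantees this. Recall that a set is \emph{weakly 3-generic} if it meets every dense $\Sigma^0_3$ set of strings. Such sets are 2-generic.

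\begin{proposition}\label{prop:3generic}
Every weakly 3-generic set is computable from a weakly 2-random sequence.
\end{proposition}

\begin{proof}
Let $W$ be a noncomputable c.e.\ set. The class $\{B:W\leML B\}$ is Borel and closed under finite changes, so it is meagre or comeagre. None of its members is computable from a weakly 2-random sequence, so it is meagre by \cite{BP}.

Fix $r$. The $G_\delta$ class $\{B:\Lambda_r^{B\oplus\Halt}=W\}$ is then meagre. By the Baire category theorem, the set
\[ \{\sigma:\ \exists n\ \forall\tau\succeq\sigma\ \ \Lambda_r^{\tau\oplus\Halt}\not\succeq W\uhr n\} \]
is dense. It is $\Sigma^0_3$, so each weakly 3-generic set $B$ meets it. Hence $W\nleML B$. Now apply Corollary~\ref{cor:W2R}.
\end{proof}

Although no noncomputable c.e.\ set is ML-below such a set, its ML-cone is larger than its Turing cone.

\begin{proposition}\label{prop:2generic}
If $B$ is 2-generic, then there is a set $C\leML B$ such that $C\nleT B$.
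\end{proposition}

\begin{proof}
For each number $i$ coding a pair $(\sigma,e)$, run the following search. For each of the $2^i$ binary strings $\nu$ of length $i$, look for $\tau_\nu\succeq\sigma\nu$ with $|\Phi_e^{\tau_\nu}|>i$. Suppose that the search ends, at stage $s(i)$. Choose $\nu$ such that $G_i=\Upsilon_{s(i)}^{-1}[\sigma\nu]$ has measure at most $2^{-i}$, and let $\pi_i=\tau_\nu$. If the search does not end, let $G_i=\emptyset$. Then $\seq{G_i}$ is a Solovay test. Let
\[ C=\{i=(\sigma,e):\ \pi_i\text{ is defined},\ \pi_i\prec B,\text{ and }\Phi_e^{\pi_i}(i)=0\}. \]

Let $X$ be a random program for $B$. Given $i=(\sigma,e)$, use $X$ to find $t$ such that $|\Upsilon_t^X|\ge|\sigma|+i$. If $i\in C$ and $s(i)\ge t$, then $X\in G_i$. So for almost all $i$, running the search for $t$ stages and consulting $B$ decides whether $i\in C$. Hence $C\leML B$.

Suppose that $\Phi_e^B$ is total. By 2-genericity there is $\sigma_0\prec B$ such that every $\sigma\succeq\sigma_0$ has extensions on which $\Phi_e$ has arbitrarily long output. So $\pi_i$ is defined for each $i=(\sigma,e)$ with $\sigma\succeq\sigma_0$. These strings form a c.e.\ set that is dense above $\sigma_0$, so $\pi_i\prec B$ for some such $i$. Then $C(i)\ne\Phi_e^B(i)$.
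\end{proof}

Thus for weakly 3-generic $B$, the ML-cone below $B$ is not generated by $B$ together with c.e.\ sets, and the relativisation in Theorem~\ref{thm:ce} cannot be removed.

\begin{thebibliography}{99}

\bibitem{BGKNT} L.~Bienvenu, N.~Greenberg, A.~Ku\v cera, A.~Nies and D.~Turetsky, \emph{Coherent randomness tests and computing the $K$-trivial sets}, J. Eur. Math. Soc. 18 (2016), 773--812.

\bibitem{BP} L.~Bienvenu and C.~P. Porter, \emph{On the interplay between effective notions of randomness and genericity}, J. Symb. Log. 84 (2019); arXiv:1804.09774.

\bibitem{DM} A.~R. Day and J.~S. Miller, \emph{Density, forcing, and the covering problem}, Math. Res. Lett. 22 (2015), 719--727.

\bibitem{DG} R.~Downey and N.~Greenberg, \emph{Strong jump-traceability II: $K$-triviality}, Israel J. Math. 191 (2012).

\bibitem{Gacs} P.~G\'acs, \emph{Every sequence is reducible to a random one}, Inform. and Control 70 (1986), 186--192.

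\bibitem{GMN} N.~Greenberg, J.~S. Miller and A.~Nies, \emph{Computing from projections of random points}, J. Math. Log. 20 (2020).

\bibitem{GMNT} N.~Greenberg, J.~S. Miller, A.~Nies and D.~Turetsky, \emph{Martin-L\"of reducibility and cost functions}, Israel J. Math. 260 (2024); arXiv:1707.00258.

\bibitem{HNS} D.~R. Hirschfeldt, A.~Nies and F.~Stephan, \emph{Using random sets as oracles}, J. Lond. Math. Soc. (2) 75 (2007), 610--622.

\bibitem{HS} R.~H\"olzl and P.~Shafer, \emph{Universality, optimality, and randomness deficiency}, Ann. Pure Appl. Logic 166 (2015); arXiv:1409.8589.

\bibitem{HR} M.~Hoyrup and C.~Rojas, \emph{An application of Martin-L\"of randomness to effective probability theory}, in: CiE 2009, Lecture Notes in Comput. Sci. 5635, Springer, 2009, 260--269.

\bibitem{Kucera} A.~Ku\v cera, \emph{Measure, $\Pi^0_1$-classes and complete extensions of PA}, in: Recursion Theory Week, Lecture Notes in Math. 1141, Springer, 1985, 245--259.

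\bibitem{Kuyper} R.~Kuyper, \emph{Levels of uniformity}, Notre Dame J. Form. Log. 60 (2019); arXiv:1505.03675.

\bibitem{Ng} K.~M. Ng, \emph{On strongly jump traceable reals}, Ann. Pure Appl. Logic 154 (2008), 51--69.

\bibitem{Nies05} A.~Nies, \emph{Lowness properties and randomness}, Adv. Math. 197 (2005), 274--305.

\bibitem{NiesBook} A.~Nies, \emph{Computability and Randomness}, Oxford Logic Guides 51, Oxford University Press, 2009.

\bibitem{Stephan} F.~Stephan, \emph{Martin-L\"of random and PA-complete sets}, in: Logic Colloquium '02, Lect. Notes Log. 27, 2006, 342--348.

\end{thebibliography}

\end{document}
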